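\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Segre zeta numerators and adjoint polynomials need not be Lorentzian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\zeta_I$ be the Segre zeta function of a subscheme of a product of projective
spaces. Aluffi conjectured that the numerator of $1-\zeta_I$ is Lorentzian after
homogenization and normalization. We disprove this conjecture for products of three or
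more factors, using reduced monomial schemes. We also answer the companion question
on adjoint polynomials: the normalized adjoint is Lorentzian for all cones with $n$ rays
in the nonnegative orthant of $\Rbb^d$ exactly when $d\le 3$ or $n\le d+1$. For a single
projective space, we show that the numerator satisfies Newton's inequalities.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{intro}

\subsection{}
Let $I=(f_1,\dots,f_r)$ be a list of nonconstant multihomogeneous polynomials on
$\Pbb^{n_1}\times\cdots\times\Pbb^{n_\ell}$, over an algebraically closed field. The same
polynomials define a subscheme $\iota:Z\hookrightarrow\Pbb$ in every larger product
$\Pbb=\Pbb^{N_1}\times\cdots\times\Pbb^{N_\ell}$. The {\em Segre zeta function\/} of $I$
(\cite{zeta}, \cite{Lor}) is the power series $\zeta_I(t_1,\dots,t_\ell)$ such that
\[
\iota_*s(Z,\Pbb)=\zeta_I(h_1,\dots,h_\ell)\cap[\Pbb]
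\]
for all these products, where $h_1,\dots,h_\ell$ are the hyperplane classes of the factors.
Record the multidegree of $f_k$ in the linear form $e_k=\sum_i\deg_i(f_k)\,t_i$. Then
\[
(1-\zeta_I)\prod_{k=1}^r(1+e_k)
\]
is a polynomial of degree $r-1$, the {\em numerator\/} of $1-\zeta_I$. We write
$R_I(t_0,t_1,\dots,t_\ell)$ for its homogenization.

A form of degree $n$ with nonnegative coefficients is {\em Lorentzian\/} if its support is
M-convex and the Hessian of each of its partial derivatives of order $n-2$ has at most one
positive eigenvalue (\cite{BH}, Theorem~2.25). The condition on the support holds if
$n\le1$ or if all coefficients are positive. The {\em normalization\/} of
$F=\sum F_\alpha t^\alpha$ is $N(F)=\sum F_\alpha t^\alpha/\alpha!$. For $|\alpha|=n-2$,
the Hessian of $\partial^\alpha N(F)$ is the matrix of coefficients
\[
H_\alpha(F)=(F_{\alpha+\varepsilon_i+\varepsilon_j})_{i,j},
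\]
where the $\varepsilon_i$ are the unit vectors.

\begin{conj}[Aluffi, \cite{Lor}, \S1]
If $I$ generates the ideal of a closed subscheme of a product of projective spaces, then
$N(R_I)$ is Lorentzian.
\end{conj}

Aluffi proved that $R_I$ is a {\em covolume\/} polynomial, a notion dual to that of a volume
polynomial, and this gives the conjecture for $\ell=1$. He also found a covolume polynomial
whose normalization is not Lorentzian (\cite{Lor}, Example~2.7), so the conjecture predicts
a constraint specific to Segre classes. Cid-Ruiz proved the analogous statement for the
mixed Segre zeta function of several ideals in one projective space (\cite{CR}).

We show that the conjecture is false.

\begin{theorem}\label{main1}
Let $m,r\ge1$. On $(\Pbb^1)^m\times\Pbb^r$, let $x_i$ be a coordinate on the $i$-th
factor for $1\le i\le m$, and let $z_1,\dots,z_r$ be distinct coordinates on the last factor.
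For
\[
I=(x_1\cdots x_m\,z_1,\ \dots,\ x_1\cdots x_m\,z_r),
\]
the polynomial $N(R_I)$ is Lorentzian if and only if $(m-1)(r-5)\le6$. In particular, the
conjecture fails for every $\ell\ge3$.
\end{theorem}

These monomials minimally generate the ideal of a reduced scheme, the union of $m$
smooth divisors and a smooth subvariety of codimension $r$.

\begin{example}\label{twelve}
Take $m=2$ and $r=12$, and put $T=t_0+t_1+t_2$. We will see that
\[
R_I=\frac{(T+t_3)^{12}-t_3^{12}}{T}=12\,t_3^{11}+66\,t_3^{10}T+220\,t_3^9T^2+\cdots.
\]
The Hessian of $\partial_3^9N(R_I)$ is therefore
\[
\begin{pmatrix}
220&440&440&66\\
440&220&440&66\\
440&440&220&66\\
66&66&66&12
\end{pmatrix}.
\]
On the vectors $(a,a,a,b)$ it gives the form $3300a^2+396ab+12b^2$. This form is positive
definite, since $396^2=156816<158400=4\cdot3300\cdot12$. Hence the matrix has two
positive eigenvalues.
\qede\end{example}

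For $r\le2$ the conjecture holds because $\deg R_I\le1$. With three generators it can fail
by an arbitrarily wide margin, and no divisorial component is needed.

\begin{theorem}\label{main2}
For every $p\ge1$ there is a subscheme of codimension $2$ in $(\Pbb^4)^{8p}$ whose ideal
is generated by a list $I$ of three forms of degree $(1,\dots,1)$, and such that the Hessian
of $N(R_I)$ has at least $p+1$ positive eigenvalues.
\end{theorem}

\subsection{}
Let $C\subseteq\Rbb^d_{\ge0}$ be a $d$-dimensional convex polyhedral cone, and let $V$
consist of one generator for each of its extremal rays. Warren's {\em adjoint polynomial\/}
(\cite{Warren}) is
\[
A_C(t)=\sum_\sigma|\det\sigma|\prod_{v\in V\smallsetminus\sigma}v\cdot t,
\]
where $\sigma\subseteq V$ runs over the maximal cones of a triangulation of $C$ using
these rays. It does not depend on the triangulation. Adjoints are related to Segre classes
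of monomial schemes by work of Kohn and Ranestad (\cite{KR}) and of Aluffi.

Two questions about them are raised in \cite{Lor}, \S1: whether $A_C$ is always a covolume
polynomial, and whether $N(A_C)$ is always Lorentzian. Li answered the first one
affirmatively (\cite{Li}). We answer the second for every dimension and every number of
rays. For $d\le2$ the adjoint is constant, so we assume $d\ge3$.

\begin{theorem}\label{main3}
Let $n\ge d\ge3$. The polynomial $N(A_C)$ is Lorentzian for all $d$-dimensional cones
$C\subseteq\Rbb^d_{\ge0}$ with $n$ extremal rays if and only if $d=3$ or $n\le d+1$.
\end{theorem}

\begin{example}\label{prism}
The smallest counterexample has $d=4$ and $n=6$. Let
\begin{align*}
v_1&=(1,0,2,0), & v_2&=(1,0,1,1), & v_3&=(1,0,1,0),\\
w_1&=(0,1,1,0), & w_2&=(0,1,0,1), & w_3&=(0,1,0,0).
\end{align*}
These points lie on the hyperplane $x_1+x_2=1$, and $v_j-w_j$ does not depend on $j$, so
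they are the vertices of a triangular prism. The cone $C$ they span is triangulated by
$v_1v_2v_3w_3$, $v_1v_2w_2w_3$, $v_1w_1w_2w_3$, all of determinant $\pm1$. Thus
\begin{align*}
A_C&=(t_2+t_3)(t_2+t_4)+(t_2+t_3)(t_1+t_3)+(t_1+t_3+t_4)(t_1+t_3)\\
&=t_1^2+t_2^2+2t_3^2+t_1t_2+3t_1t_3+2t_2t_3+t_4(t_1+t_2+2t_3).
\end{align*}
The Hessian of $N(A_C)$ has the principal submatrix
\[
\begin{pmatrix}1&1&3\\1&1&2\\3&2&2\end{pmatrix},
\]
with determinant $-1$ and positive trace. This submatrix has two positive eigenvalues, so
$N(A_C)$ is not Lorentzian.
\qede\end{example}

\subsection{}
In the positive direction, we strengthen the known case of the conjecture, and we show that
in general it holds up to a factor of $r$ in each coefficient. Inequalities between polynomials
are understood coefficient by coefficient.

\begin{theorem}\label{main4}
Let $I$ be a list of $r$ nonconstant multihomogeneous polynomials.
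\begin{itemize}
\item[(i)] Suppose $\ell=1$, and let $\sum_{j=0}^{r-1}a_jt^j$ be the numerator of
$1-\zeta_I$. Then the sequence $a_j/\binom rj$, $0\le j\le r-1$, is positive and
log-concave.
\item[(ii)] For any $\ell$, let $Q=\prod_k(t_0+e_k)$. Then for every $i$,
\[
\frac{Q}{t_0+e_i}\ \le\ R_I\ \le\ \frac{Q-e_1\cdots e_r}{t_0}.
\]
Consequently $S\le R_I\le rS$ for $S=\frac1r\,\partial Q/\partial t_0$, and $N(S)$ is
Lorentzian.
\end{itemize}
\end{theorem}

The log-concavity of the $a_j$ themselves is proved in \cite{Lor}, by way of Hodge-theoretic
inequalities. The proof of the stronger statement (i) does not use these. It is sharp, since
$a_j=\binom rj$ for a linear subspace of codimension $r$. The upper bound in (ii) amounts to
the known nonnegativity of the numerator of $\zeta_I$ (cf.~\cite{zeta}, \cite{Lor}).

\begin{remark}
We do not decide whether the conjecture holds when restricted to $\ell=2$, or to prime
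ideals. Corollary~\ref{twofactors} shows that the construction in Theorem~\ref{main1}
cannot give a counterexample with $\ell=2$, even if the $z_k$ are replaced by arbitrary
forms on the last factor.
\qede\end{remark}

%%%

\section{Proof of Theorem~\ref{main1}}\label{pf1}

\subsection{}\label{blowup}
We begin with a formula for $R_I$. Take a product $\Pbb$ with all $N_i\ge r$, so that the
monomials of degree at most $r$ in $h=(h_1,\dots,h_\ell)$ are linearly independent. Let
$\pi:X\to\Pbb$ be the blow-up along $Z$, with exceptional divisor $E$, and set
\[
L_k=\pi^*e_k(h),\qquad D_k=L_k-E.
\]
The polynomial $f_k$ induces a nonzero section $s_k$ of $\cO(D_k)$, and $s_1,\dots,s_r$
have no common zero. By \cite{Fulton}, Corollary~4.2.2,
\begin{equation}\label{eq:segre}
(1-\zeta_I(h))\cap[\Pbb]=\pi_*\left(\frac1{1+E}\cap[X]\right).
\end{equation}
For $0\le j\le r$, define a form $\Gamma_j(t_1,\dots,t_\ell)$ of degree $j$ by
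\[
\pi_*(D_1\cdots D_j\cap[X])=\Gamma_j(h)\cap[\Pbb].
\]
By \eqref{eq:segre} and the projection formula, $\Gamma_j$ is determined by $\zeta_I$ and
the $e_k$, so it does not depend on the $N_i$. We have $\Gamma_0=1$. We also have
$D_1\cdots D_r=0$, because $\bigoplus\cO(D_k)$ has a nowhere vanishing section; hence
$\Gamma_r=0$.

\begin{lemma}\label{formula}
\[
R_I=\sum_{j=0}^{r-1}\Gamma_j\prod_{k=j+2}^r(t_0+e_k).
\]
\end{lemma}

\begin{proof}
Apply the identity $\frac{1+L_k}{1+E}=1+\frac{D_k}{1+E}$ for $k=1,\dots,r$ in turn. This gives
\[
\frac{\prod_{k=1}^r(1+L_k)}{1+E}
=\sum_{j=0}^{r-1}D_1\cdots D_j\prod_{k=j+2}^r(1+L_k)+\frac{D_1\cdots D_r}{1+E}.
\]
The last term vanishes. Push forward using \eqref{eq:segre}, let the $N_i$ grow, and
homogenize.
\end{proof}

When all $f_k$ have the same degree, the $\Gamma_j$ are the multidegree classes of the
rational map $(f_1:\dots:f_r)$. Lemma~\ref{formula} is then the usual relation between these
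classes and the Segre class of the base scheme; see \cite{multi}, \S2.1.

\begin{corol}\label{factor}
Let $I=gJ$ be obtained by multiplying each member of a list $J$ by a nonzero
multihomogeneous polynomial $g$, and let $e_g=\sum_i\deg_i(g)\,t_i$. Then
\[
R_I(t_0,t_1,\dots,t_\ell)=R_J(t_0+e_g,t_1,\dots,t_\ell).
\]
\end{corol}

\begin{proof}
The two ideals have the same blow-up. Passing from $J$ to $I$ adds $\pi^*e_g(h)$ both to
$E$ and to every $L_k$. So the $D_k$ and the $\Gamma_j$ are unchanged, while each $e_k$
increases by $e_g$.
\end{proof}

If $J$ defines a subscheme of codimension $r$, then
\begin{equation}\label{eq:ci}
\Gamma_j=e_1\cdots e_j\qquad\text{for }j<r,
\end{equation}
since the terms involving $E$ push forward to classes supported on this subscheme.

Now let $I$ be as in Theorem~\ref{main1}, and write $T=t_0+\cdots+t_m$ and $u=t_{m+1}$.
Corollary~\ref{factor} and \eqref{eq:ci}, applied to $J=(z_1,\dots,z_r)$, give
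\begin{equation}\label{eq:R}
R_I=\sum_{j=0}^{r-1}u^j(T+u)^{r-1-j}=\frac{(T+u)^r-u^r}{T}
=\sum_{i=0}^{r-1}\binom r{i+1}T^iu^{r-1-i}.
\end{equation}

\subsection{}
Normalization does not commute with the substitution $T=t_0+\cdots+t_m$, and the
Lorentzian condition becomes more restrictive as $m$ grows. The next lemma gives the exact
condition.

\begin{lemma}\label{split}
Let $F=\sum_{i=0}^nc_iT^iu^{n-i}$ with all $c_i>0$, where $T=t_0+\cdots+t_m$. Put
$C_i=i!\,c_i$ and $\kappa_i=C_{i+1}^2/(C_iC_{i+2})$. Then $N(F)$ is Lorentzian if and only if
\begin{equation}\label{eq:kappa}
\kappa_i\ge1-\frac1{i+2m+2}\qquad\text{for }0\le i\le n-2.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=(\alpha_0,\dots,\alpha_m)$, the coefficient of $t^\alpha u^{n-|\alpha|}$ in $F$ is
$C_{|\alpha|}/\alpha!$. All coefficients are positive, so only the Hessians need to be checked.

Fix $\alpha$ with $|\alpha|=i\le n-2$, and consider the quadratic form with matrix
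$\alpha!\,H_{(\alpha,n-2-i)}(F)$. In the coordinates $y_j=t_j/(\alpha_j+1)$ and $u$, with
$Y=\sum_jy_j$, this form is
\[
C_iu^2+2C_{i+1}uY+C_{i+2}\Bigl(Y^2-\sum_{j=0}^m\frac{y_j^2}{\alpha_j+2}\Bigr).
\]
Completing the square turns it into
\[
C_i\Bigl(u+\frac{C_{i+1}}{C_i}Y\Bigr)^2
+C_{i+2}\Bigl((1-\kappa_i)Y^2-\sum_{j=0}^m\frac{y_j^2}{\alpha_j+2}\Bigr).
\]
So it has at most one positive eigenvalue exactly when the second summand is negative
semidefinite. We have $\sum_j(\alpha_j+2)=i+2m+2$, and the Cauchy--Schwarz inequality
gives
\[
Y^2\le(i+2m+2)\sum_{j=0}^m\frac{y_j^2}{\alpha_j+2},
\]
with equality at $y_j=\alpha_j+2$. The second summand is therefore negative semidefinite if
and only if $(1-\kappa_i)(i+2m+2)\le1$.
\end{proof}

\subsection{}
For $r\le2$, both conditions in Theorem~\ref{main1} hold. For $r\ge3$ we apply
Lemma~\ref{split} to \eqref{eq:R}. Here $C_i=r(r-1)\cdots(r-i)/(i+1)$, so
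\begin{equation}\label{eq:kappa0}
\kappa_i=\frac{r-i-1}{r-i-2}\Bigl(1-\frac1{(i+2)^2}\Bigr),\qquad 0\le i\le r-3.
\end{equation}
For $i=0$, condition \eqref{eq:kappa} reads $3(m+1)(r-1)\ge2(2m+1)(r-2)$. This is equivalent
to $(m-1)(r-5)\le6$.

It remains to check that this inequality implies \eqref{eq:kappa} for $i\ge1$. If $m=1$, then
\[
\kappa_i>1-\frac1{(i+2)^2}\ge1-\frac1{i+4},
\]
as needed. If $m\ge2$, the inequality forces $r\le11$. Then $r-i-1\le9\le(i+2)^2$, and
\eqref{eq:kappa0} gives $\kappa_i\ge1$. This proves Theorem~\ref{main1}.

\begin{example}\label{five}
With more factors, three monomials suffice. Let $x,y,z_1,z_2,z_3$ be coordinates on the five
factors of $(\Pbb^1)^5$, in this order, and let $I=(xyz_1,xyz_2,xyz_3)$. With $T=t_0+t_1+t_2$,
Lemma~\ref{formula}, Corollary~\ref{factor} and \eqref{eq:ci} give
\[
R_I=T^2+T(t_3+t_4+t_5)+t_3t_4+t_3t_5+t_4t_5.
\]
On the vectors $(a,a,a,b,b,b)$, the Hessian of $N(R_I)$ gives the positive definite form
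$15a^2+18ab+6b^2$. So $N(R_I)$ is not Lorentzian.
\qede\end{example}

%%%

\section{Proof of Theorem~\ref{main2}}\label{pf2}

\subsection{}
Divide the factors of $(\Pbb^4)^{8p}$ into groups $A_1,B_1,\dots,A_p,B_p$ of four factors
each, and number the coordinates on each factor from $0$ to $4$. Let $x_i$ be the product of
the $0$-th coordinates of the factors in $A_i$. For $k=1,2,3$, let $u_{ik}$ be the product of
their $k$-th coordinates. Define $y_i$ and $v_{ik}$ in the same way from $B_i$. We take
$I=(f_1,f_2,f_3)$, where
\[
f_k=\prod_{i=1}^p(x_iv_{ik}+u_{ik}y_i).
\]
Each $f_k$ has degree $(1,\dots,1)$. The coordinates numbered $4$ do not occur in $I$. Their
product lies in the irrelevant ideal and is a nonzerodivisor modulo $I$. Hence $I$ generates
the saturated ideal of the scheme $Z$ it defines.

Let $a_i$ and $b_i$ be the sums of the variables $t_j$ attached to the factors in $A_i$ and
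$B_i$, respectively.

\begin{lemma}\label{leading}
The scheme $Z$ has codimension $2$, and
\[
\zeta_I=\sum_{i=1}^pa_ib_i+\text{terms of degree at least $3$}.
\]
\end{lemma}

\begin{proof}
The scheme $Z$ contains $W=\bigcup_i\{x_i=y_i=0\}$, which is reduced, of codimension $2$,
and of class $\sum_ia_ib_i$.

Fix values for all the $0$-th coordinates such that $(x_i,y_i)\ne(0,0)$ for every $i$. Then
$f_1,f_2,f_3$ become nonzero polynomials in three disjoint sets of variables. It follows that
$Z\smallsetminus W$ has codimension at least $3$.

At the generic point of a component of $\{x_i=y_i=0\}$, the factors of the $f_k$ with index
other than $i$ are units, and so is $v_{i1}u_{i2}-u_{i1}v_{i2}$. Thus $I$ generates
$(x_i,y_i)$ there, and this is the maximal ideal. Each component of $W$ therefore appears with
multiplicity $1$ in the leading term of the Segre class (\cite{Fulton}, \S4.3).
\end{proof}

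\subsection{}
Put $e=\sum_i(a_i+b_i)$. The numerator $(1+e)^3(1-\zeta_I)$ has degree at most $2$ by
Lemma~\ref{formula}, so Lemma~\ref{leading} determines it:
\[
R_I=t_0^2+3t_0e+3e^2-\sum_ia_ib_i.
\]
For a quadratic form $F$, the Hessian of $N(F)$ is the matrix of the form
$2F-\sum_jF_{2\varepsilon_j}t_j^2$. In our case this form is
\[
t_0^2+6t_0e+6e^2-2\sum_ia_ib_i-3\sum_{j\ge1}t_j^2.
\]
Restrict it to the subspace on which the variables of $A_i$ all equal some $c_i$ and those of
$B_i$ all equal $-c_i$. There $e=0$, $a_i=4c_i$ and $b_i=-4c_i$, and the form becomes
\[
t_0^2+32\sum_ic_i^2-24\sum_ic_i^2=t_0^2+8\sum_ic_i^2.
\]
It is positive definite on a space of dimension $p+1$, which proves Theorem~\ref{main2}.

%%%

\section{Proof of Theorem~\ref{main3}}\label{pf3}

\subsection{}\label{facts}
We use the following facts from \cite{BH}. The Lorentzian forms of a given degree in a given
set of variables make up a closed set, and partial derivatives of Lorentzian forms are Lorentzian
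(\S2). A form with nonnegative coefficients is Lorentzian if it is {\em stable,\/} that is, nonzero
whenever all variables have positive imaginary part (Proposition~2.2). The normalization of a
Lorentzian form is Lorentzian (Corollary~3.7).

The adjoint $A_C$ has degree $n-d$ and nonnegative coefficients. This settles the case
$n\le d+1$.

\subsection{}
The case $d=3$ follows from the next lemma. The lemma is also a consequence of the
hyperbolicity of adjoint curves of convex polygons, proved in \cite{polypols}, \S3.2; we give
a direct argument.

\begin{lemma}\label{polygon}
If $d=3$, then $A_C$ is stable.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that $A_C(t)\ne0$ for $t=p+iq$ with $p\in\Rbb^3_{>0}$
and $q\in\Rbb^3$. Let $K$ be the polygon $C\cap\{p\cdot x=1\}$. We integrate
$e^{-t\cdot x}$ over $C$ in two ways, first cone by cone in a triangulation and then radially:
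\[
\frac{A_C(t)}{\prod_{v\in V}v\cdot t}=\int_Ce^{-t\cdot x}\,dx
=\frac2{|p|}\int_K\frac{d\,\mathrm{area}}{(1+i\,q\cdot x)^3}.
\]
If $q\cdot x$ is constant on $K$, the last integral is nonzero.

Otherwise, let $[\alpha,\beta]$ be the range of $q\cdot x$ on $K$. The integral equals
$\int_\alpha^\beta f(s)(1+is)^{-3}ds$, where $f(s)$ is a positive multiple of the length of the
chord $K\cap\{q\cdot x=s\}$. The function $f$ is nonnegative, concave and piecewise linear.

For $\theta\in[\alpha,\beta]$, let $\lambda_\theta$ be the function which equals $1$ at
$\theta$, is linear on $[\alpha,\theta]$ and on $[\theta,\beta]$, and vanishes at the endpoints
other than $\theta$. Then $f=\sum_\theta\mu_\theta\lambda_\theta$, summed over the endpoints
and the break points of $f$. All $\mu_\theta$ are nonnegative: at an endpoint $\mu_\theta$ is the
value of $f$, and at a break point it is a positive multiple of the drop in slope. They are not all
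zero. Integration by parts gives
\[
\int_\alpha^\beta\frac{\lambda_\theta(s)\,ds}{(1+is)^3}
=\frac{\beta-\alpha}{2(1+i\alpha)(1+i\theta)(1+i\beta)}.
\]
So our integral is a nonzero multiple of $\sum_\theta\mu_\theta/(1+i\theta)$, which has positive
real part.
\end{proof}

\subsection{}
It remains to find a counterexample whenever $d\ge4$ and $n\ge d+2$. Call a $4$-dimensional
cone $C\subseteq\Rbb^4_{\ge0}$ {\em extendable\/} if
\begin{itemize}
\item $N(A_C)$ is not Lorentzian, and
\item $\varepsilon_2=(0,1,0,0)$ spans an extremal ray of $C$, and lies on a facet of $C$ that
meets the open orthant.
\end{itemize}
The cone in Example~\ref{prism} is extendable. Indeed $w_3=\varepsilon_2$, and the facet
spanned by $v_2,v_3,w_2,w_3$ contains $(1,1,1,1)$.

\begin{lemma}\label{stack}
If there is an extendable cone with $n$ extremal rays, then there is one with $n+1$.
\end{lemma}

\begin{proof}
Let $C$ be extendable, and let $F$ be a facet as in the definition. Choose $w$ close to
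$\varepsilon_2$ in the relative interior of $F$. All coordinates of $w$ are positive. Next choose
$v\notin C$ so close to $w$ that it has positive coordinates and strictly satisfies the inequalities
of all facets other than $F$.

The cone $C'$ spanned by $C$ and $v$ is the union of $C$ and the cone spanned by $F$ and $v$.
Each extremal ray of $C$ lies on a facet other than $F$, and such a facet is also a facet of $C'$.
So $C'$ has exactly $n+1$ extremal rays. The vector $v$ and a two-dimensional face of $F$
containing $\varepsilon_2$ span a facet of $C'$, and this facet meets the open orthant.

Extend a triangulation of $C$ to $C'$ by joining $v$ to the induced triangulation of $F$. The
determinants of the new cones tend to $0$ as $v\to w$, and hence $A_{C'}\to(w\cdot t)A_C$.
Thus $A_{C'}$ can be made arbitrarily close to $t_2A_C$. Now $N(t_2A_C)$ is not Lorentzian,
since its derivative with respect to $t_2$ is $N(A_C)$. The Lorentzian forms are a closed set, so
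$N(A_{C'})$ is not Lorentzian for suitable $w$ and $v$.
\end{proof}

Given $d\ge4$ and $n\ge d+2$, take an extendable cone $C$ with $n-d+4\ge6$ rays. The cone
$C\times\Rbb_{\ge0}^{d-4}$ has dimension $d$, has $n$ extremal rays, and has the same adjoint as
$C$. This proves Theorem~\ref{main3}.

\begin{remark}
The cones treated in \cite{Lor} include those sharing a facet with the orthant, and this extra
hypothesis does not restore the Lorentzian property. For a monomial ideal, $1-\zeta_I$ is an
integral over the Newton polyhedron (\cite{polytopes}, Theorem~1.1; see also \cite{multi},
Lemmas~2.2 and~3.1). When each variable has its own projective factor, evaluating this integral
on a triangulation identifies $R_I$ with the adjoint of the cone over the polyhedron, provided the
generators are its vertices (cf.~\cite{KR}, \cite{Lor}).

For Example~\ref{five}, this is the cone in $\Rbb^6$ spanned by the facet $\{x_0=0\}$ of the
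orthant and the vectors
\[
(1,1,1,1,0,0),\qquad(1,1,1,0,1,0),\qquad(1,1,1,0,0,1).
\]
Its normalized adjoint is not Lorentzian.
\qede\end{remark}

%%%

\section{Inequalities for the numerator}\label{pf4}

\subsection{}
We return to the notation of \S\ref{blowup}. Suppose first that $\ell=1$. Order the $f_k$ so that
their degrees satisfy $d_1\ge\cdots\ge d_r$, and write $\Gamma_j=\gamma_jt^j$. The proof of
the following lemma is the St\"uckrad--Vogel intersection algorithm (see \cite{vG}), carried out
on the blow-up.

\begin{lemma}\label{vogel}
For $1\le j\le r$ we have $0\le\gamma_j\le d_j\gamma_{j-1}$.
\end{lemma}

\begin{proof}
Call a subvariety $W\subseteq X$ {\em $j$-good\/} if $s_j,\dots,s_r$ have no common zero on
$W$. Every subvariety is $1$-good.

Let $W$ be $j$-good. If $s_j$ does not vanish identically on $W$, put $s=s_j$. Otherwise some
$s_k$ with $k>j$ does not vanish identically on $W$, and we put $s=s_j+bs_k$, where $b$ is a
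form of degree $d_j-d_k$ not vanishing identically on $\pi(W)$. In both cases $s$ restricts to a
nonzero section of $\cO(D_j)$ on $W$. A common zero of $s,s_{j+1},\dots,s_r$ is also a zero of
$s_j$. So $D_j\cap[W]$ is represented by an effective cycle whose components are $(j+1)$-good.

By induction, $D_1\cdots D_j\cap[W]$ is effective for every subvariety $W$. Taking $W=X$ gives
$\gamma_j\ge0$. Since $L_j-D_j=E$, the number $d_j\gamma_{j-1}-\gamma_j$ is the degree of
$\pi_*(D_1\cdots D_{j-1}\cap[E])$, which is nonnegative as well.
\end{proof}

\subsection{}
Say that a polynomial $\sum_{i=0}^jb_it^i$ is {\em ultra-log-concave of order $j$\/} if the sequence
$b_i/\binom ji$ is nonnegative, log-concave, and has no internal zeros. The product of two such
polynomials, of orders $j$ and $j'$, is ultra-log-concave of order $j+j'$ (\cite{Liggett},
Theorem~2).

\begin{proof}[Proof of Theorem~\ref{main4}(i)]
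For $0\le j\le r$, set
\[
F_j=\gamma_jt^j+\sum_{i=0}^{j-1}\gamma_it^i\prod_{k=i+2}^j(1+d_kt).
\]
Then $F_0=1$. Since $\gamma_r=0$, Lemma~\ref{formula} shows that $F_r$ is the numerator of
$1-\zeta_I$. The coefficient of $t^j$ in $F_j$ is $\gamma_j$, and
\[
F_j=(1+d_jt)F_{j-1}-(d_j\gamma_{j-1}-\gamma_j)\,t^j.
\]
This recursion and Lemma~\ref{vogel} show that the coefficients of $1,t,\dots,t^{j-1}$ in $F_j$
are positive.

We claim that $F_j$ is ultra-log-concave of order $j$. If this holds for $F_{j-1}$, then
$(1+d_jt)F_{j-1}$ is ultra-log-concave of order $j$. By Lemma~\ref{vogel}, $F_j$ is obtained from
this product by lowering the coefficient of $t^j$ to a nonnegative value. That coefficient occurs
only on the smaller side of the last log-concavity inequality, so the claim holds for $F_j$. The
case $j=r$ is the statement.
\end{proof}

\begin{corol}\label{twofactors}
In a product of $m+1$ projective spaces, with $m\ge1$, let $J$ be any list of $r$ nonconstant forms
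on the last factor. Let $g$ be a form on the first $m$ factors, of positive degree on each of them. If
$(m-1)(r-5)\le6$, and in particular if $m=1$, then $N(R_{gJ})$ is Lorentzian.
\end{corol}

\begin{proof}
Let $\sum a_jt^j$ be the numerator of $1-\zeta_J$. By Corollary~\ref{factor}, a positive rescaling
of $t_1,\dots,t_m$ puts $R_{gJ}$ in the form of Lemma~\ref{split}, with $c_i=a_{r-1-i}$. By
Theorem~\ref{main4}(i), the sequence $c_i/\binom r{i+1}$ is positive and log-concave. Hence each
$\kappa_i$ is at least the value in \eqref{eq:kappa0}, and we checked in \S\ref{pf1} that these values
satisfy \eqref{eq:kappa}.
\end{proof}

\subsection{}
Finally, let $\ell$ be arbitrary. The Chern classes of a globally generated bundle take effective
cycles to effective classes (\cite{Fulton}, Example~12.1.7), and an effective class on $\Pbb$ has
nonnegative coefficients in the monomials in $h$.

\begin{proof}[Proof of Theorem~\ref{main4}(ii)]
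As in \cite{Lor}, the sections $s_k$ embed $\cO(E)$ as a subbundle of $\bigoplus_k\cO(L_k)$. The
quotient $\cR$ is globally generated. By \eqref{eq:segre}, the numerator of $1-\zeta_I$ is the
push-forward of $c(\cR)\cap[X]$. We have
\[
\prod_k(1+L_k)-c(\cR)=c(\cR)\cdot E,
\]
so the numerator is at most $\prod_k(1+e_k)$. It has no terms of degree $r$, and the upper bound
follows.

For the lower bound, write
\[
c(\cR)-\prod_{k\ne i}(1+L_k)=\frac{\prod_{k\ne i}(1+L_k)}{1+E}\cdot D_i.
\]
Let $W$ be the zero divisor of $s_i$. The other sections have no common zero on $W$, so they embed
$\cO(E)|_W$ as a subbundle of $\bigoplus_{k\ne i}\cO(L_k)|_W$. The quotient $\cR'$ is globally
generated, and the right-hand side above is the effective class $c(\cR')\cap[W]$. This proves the
lower bound.

Averaging the lower bound over $i$ gives $S\le R_I$. The upper bound is at most
$\partial Q/\partial t_0=rS$. The polynomial $Q$ is a product of nonzero linear forms with nonnegative
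coefficients, so it is stable. By the facts recalled in \S\ref{facts}, $S$ and $N(S)$ are Lorentzian.
\end{proof}

%%%

\begin{thebibliography}{99}

\bibitem{multi}
P.~Aluffi, \emph{Multidegrees of monomial rational maps}, arXiv:1308.4152.

\bibitem{polytopes}
P.~Aluffi, \emph{Segre classes as integrals over polytopes},
J. Eur. Math. Soc. \textbf{18} (2016), 2849--2863.

\bibitem{zeta}
P.~Aluffi, \emph{The Segre zeta function of an ideal},
Adv. Math. \textbf{320} (2017), 1201--1226.

\bibitem{Lor}
P.~Aluffi, \emph{Lorentzian polynomials, Segre classes, and adjoint polynomials of convex
polyhedral cones}, Adv. Math. \textbf{437} (2024), Paper No.~109440.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials},
Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{CR}
Y.~Cid-Ruiz, \emph{Mixed Segre zeta functions and their log-concavity}, arXiv:2507.06424.

\bibitem{Fulton}
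W.~Fulton, \emph{Intersection theory}, second edition, Springer, Berlin, 1998.

\bibitem{vG}
L.~J. van Gastel, \emph{Excess intersections and a correspondence principle},
Invent. Math. \textbf{103} (1991), 197--222.

\bibitem{polypols}
K.~Kohn, R.~Piene, K.~Ranestad, F.~Rydell, B.~Shapiro, R.~Sinn, M.-S.~Sorea, and S.~Telen,
\emph{Adjoints and canonical forms of polypols}, arXiv:2108.11747.

\bibitem{KR}
K.~Kohn and K.~Ranestad, \emph{Projective geometry of Wachspress coordinates},
Found. Comput. Math. \textbf{20} (2020), 1135--1173.

\bibitem{Li}
G.~Li, \emph{The adjoint polynomial of a polyhedral cone is a covolume polynomial},
arXiv:2509.20606.

\bibitem{Liggett}
T.~M. Liggett, \emph{Ultra logconcave sequences and negative dependence},
J. Combin. Theory Ser. A \textbf{79} (1997), 315--325.

\bibitem{Warren}
J.~Warren, \emph{Barycentric coordinates for convex polytopes},
Adv. Comput. Math. \textbf{6} (1996), 97--108.

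\end{thebibliography}

\end{document}
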